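\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Inhomogeneous Navier-Stokes equations as a heat equation]
{A heat equation approach for the incompressible Navier-Stokes equations with variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

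\begin{abstract}
We give a short proof of the theorem of Danchin and Mucha on the global well-posedness of the inhomogeneous Navier-Stokes equations in Lagrangian coordinates. The initial velocity is small in $\dot B^{n/p-1}_{p,1}(\R^n)$, with $1\le p<2n$, and the density is close to $1$ as a multiplier of that space. We show that the whole system, pressure and incompressibility included, is equivalent to one unconstrained heat equation with a polynomial right-hand side. Existence, uniqueness and Lipschitz dependence then follow from a single inequality, and so does the local result for large velocities.
\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the Cauchy problem in $\R^n$, $n\ge2$, for a viscous incompressible fluid with density $\rho$, velocity $u$ and pressure $P$:
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0,\\[.5ex]
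\rho(\pa_tu+u\cdot\nabla u)-\mu\Delta u+\nabla P=0,\\[.5ex]
\dv u=0,\\[.5ex]
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The viscosity $\mu>0$ is constant, and the reference density is normalized to $1$.

Strong solutions go back to \cite{LS}, and weak solutions are treated in \cite{Lions}. In scaling invariant Besov spaces, small data were first handled in \cite{D1,Abidi,AP}. Those works need more assumptions for uniqueness than for existence, because comparing two solutions of the transport equation costs a derivative. R.~Danchin and P.B.~Mucha \cite{DM} removed this loss by working in Lagrangian coordinates. They obtained a unique global solution, depending in a Lipschitz way on the data, when $u_0$ is small in $\dot B^{n/p-1}_{p,1}$, $1\le p<2n$, and $\rho_0-1$ is a small multiplier of that space. For $p>n-1$, this allows small jumps of the density.

The proof in \cite{DM} (we refer to the arXiv version) rests on maximal regularity for the Stokes system with prescribed divergence. It uses two nested fixed points on pairs (velocity, pressure), nine estimates for the matrices attached to a flow or to two flows, and a further argument for large velocities. Later works, such as those of C.~Burtea \cite{Burtea} and H.~Xu \cite{Xu} on large variations of the density, also go through a Stokes system with prescribed divergence. The leanest scheme that we know is the one in \cite{Xu}. There the inverse of the Jacobian matrix is replaced by its adjugate, a device attributed to V.A.~Solonnikov, and all the geometric terms are treated as sources in a single iteration on the pair (velocity, pressure).

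\medbreak
Our purpose is to prove the theorem of \cite{DM}, in its full range, from the heat equation alone. We multiply the momentum equation by the transposed Jacobian matrix, which makes the pressure term an exact gradient. We also replace the condition that the Jacobian determinant $J$ equals $1$ by the condition $\pa_tJ=\Delta J$. The two resulting relations are the divergence-free part and the potential part of \emph{one} heat equation for the velocity, and its right-hand side is a \emph{polynomial}. Thus no Stokes system is solved, the iteration involves neither a pressure nor a constraint, and no inverse matrix is estimated. Since a continuous polynomial is Lipschitz on balls, we do not have to write the system for the difference of two solutions either. No result of \cite{DM} is used.

Several ingredients are borrowed. The functional setting, the two ways of writing the divergence in \eqref{eq:piola}, and the use of an $L_2$ norm in time for large data come from \cite{DM}. We use the adjugate as in \cite{Xu}. Multiplying by the transposed Jacobian matrix is how Lagrange and Cauchy wrote the Euler equations (see \cite{FV}); V.~Zheligovsky and U.~Frisch \cite{ZF} combined it with the Helmholtz decomposition to prove that the trajectories of an ideal fluid are analytic. The polynomial nature of the Lagrangian nonlinearities is exploited, for constant density, in \cite{OS}. In Eulerian variables, the idea of relaxing $\dv u=0$ to a heat equation for $\dv u$ is found in \cite{GS,LLP}. What we believe to be new is the combination of these ideas into Equation \eqref{eq:main}, and the proof that results.

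\medbreak
Section \ref{s:results} contains the statements and derives the new equation. Section \ref{s:linear} recalls the heat estimate, and Section \ref{s:nonlinear} gives the proof. Two classical facts are justified in the Appendix.

\medbreak
\noindent{\bf Notation:} All constants, including those implied by $\lesssim$ and $\approx$, depend only on $n$ and $p$. In particular they are independent of the time $T\in(0,\infty]$. We write $(Du)_{ij}=\pa_ju^i$ and $\nabla u={}^T\!Du$. The adjugate $\adj M$ is the transposed cofactor matrix of $M$. We abbreviate $L_q(0,T;Y)$ to $L_q(Y)$.

\section{Main results and outline of the proof}\label{s:results}

For $s\le n/p$, the space $\dot B^s_{p,1}$ consists of the tempered distributions $z=\sum_{j\in\Z}\ddj z$ for which the norm $\sum_j2^{js}\|\ddj z\|_{L_p}$ is finite, the $\ddj$ being the homogeneous Littlewood-Paley blocks. We fix $n\ge2$ and $p\in[1,2n)$, and set
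$$
\cA:=\dot B^{n/p}_{p,1}(\R^n),\qquad \cB:=\dot B^{n/p-1}_{p,1}(\R^n).
$$
We need the following standard properties of these Banach spaces (see \cite[Chap.~2]{BCD} and the Appendix).
\begin{itemize}
\item The space $\cA$ embeds in the bounded continuous functions. It is an algebra, and $\cB$ is an $\cA$-module:
\begin{equation}\label{eq:product}
\|fg\|_\cA\lesssim\|f\|_\cA\|g\|_\cA,\qquad
\|fg\|_\cB\lesssim\|f\|_\cA\|g\|_\cB.
\end{equation}
\item By the Bernstein and Cauchy-Schwarz inequalities,
\begin{equation}\label{eq:bernstein}
\|Dz\|_\cB\approx\|z\|_\cA,\qquad
\|z\|_\cA^2\lesssim\|z\|_\cB\|Dz\|_\cA.
\end{equation}
\item The operators $\QQ:=\nabla\Delta^{-1}\dv$ and $\PP:=\Id-\QQ$ are bounded complementary projectors on vector fields $h\in\cB$. One has $\QQ h=0$ if and only if $\dv h=0$, and $\PP h=0$ if and only if $h$ is a gradient.
\end{itemize}
We denote by $\cM$ the space of multipliers of $\cB$, with the operator norm, so that
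\begin{equation}\label{eq:mult}
\|az\|_\cB\le\|a\|_\cM\|z\|_\cB.
\end{equation}

\emph{From now on, $u$ and $P$ denote the velocity and pressure in Lagrangian coordinates.} The density is then $\rho_0$ at all times, and \eqref{eq:euler} becomes
\begin{equation}\label{eq:lag}
\left\{\begin{array}{l}
\rho_0\pa_tu-\mu\dv(A_u{}^T\!A_u\nabla u)+{}^T\!A_u\nabla P=0,\\[.5ex]
\dv(A_uu)=0,\\[.5ex]
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
where the viscous operator acts on each component of $u$, and
$$
X_u(t,y):=y+\int_0^tu(\tau,y)\,d\tau,\qquad A_u:=(DX_u)^{-1}.
$$
Invertibility of $DX_u$ is part of the definition of a solution. Solutions are sought in the space $E_p(T)$ of pairs $(u,\nabla P)$ such that $\nabla P\in L_1(\cB)$ and $u$ belongs to
$$
U_T:=\bigl\{u\in\cC_b([0,T);\cB):\ \pa_tu,\ \nabla^2u\in L_1(\cB)\bigr\}.
$$
We write $E_p:=E_p(\infty)$ and use the norm
$$
\|(u,\nabla P)\|_{E_p(T)}:=\|u\|_{L_\infty(\cB)}+\|\pa_tu,\mu\nabla^2u,\nabla P\|_{L_1(\cB)}.
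$$

Here is the main result of \cite{DM}.

\begin{theo}\label{th:global}
There are constants $c,C>0$, depending only on $n$ and $p$, with the following property. If $\rho_0\in\cM$ and $u_0\in\cB$ satisfy $\dv u_0=0$ and
\begin{equation}\label{eq:small}
\|\rho_0-1\|_\cM+\mu^{-1}\|u_0\|_\cB\le c,
\end{equation}
then \eqref{eq:lag} has exactly one solution in $E_p$, and
$$
\|(u,\nabla P)\|_{E_p}\le C\|u_0\|_\cB.
$$
If $(\rho_0',u_0')$ is a second such pair of data, with solution $(u',\nabla P')$, then
\begin{equation}\label{eq:lip}
\|(u-u',\nabla P-\nabla P')\|_{E_p}\le C\bigl(\mu\|\rho_0-\rho_0'\|_\cM+\|u_0-u_0'\|_\cB\bigr).
\end{equation}
\end{theo}

Uniqueness holds in all of $E_p$, with no smallness assumed on the competing solution. The same proof gives the local theorem of \cite{DM}.

\begin{theo}\label{th:local}
For every divergence-free $u_*\in\cB$, there are a time $T>0$ and a neighborhood $V$ of $u_*$ in $\cB$ with the following property. If $\|\rho_0-1\|_\cM\le c$, $u_0\in V$ and $\dv u_0=0$, then \eqref{eq:lag} has exactly one solution in $E_p(T)$. For such data, \eqref{eq:lip} holds in $E_p(T)$.
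\end{theo}

The Eulerian statements of \cite{DM} are deduced there from Theorem \ref{th:global} by a change of variables, which we do not repeat.

\medbreak
Let us explain the argument. The substitution $u=\mu\widetilde u(\mu t,y)$, $P=\mu^2\widetilde P(\mu t,y)$ turns \eqref{eq:lag} into the same system with viscosity $1$ and initial velocity $\mu^{-1}u_0$, and it divides the norm of the solution by $\mu$. \emph{We therefore take $\mu=1$.} Put $a:=\rho_0-1$ and
$$
G_u(t):=\int_0^tDu\,d\tau,\qquad K_u:=\adj(\Id+G_u),\qquad J_u:=\det(\Id+G_u).
$$
Then $DX_u=\Id+G_u$, and $K_u$ and $J_u$ are polynomials in the entries of $G_u$. For \emph{every} $u\in U_T$, the identities of Jacobi and Piola give (see the Appendix)
\begin{equation}\label{eq:piola}
\pa_tJ_u=\Tr(K_uDu)=\dv(K_uu).
\end{equation}
We introduce the vector fields
\begin{align}
H(a,u)&:=(\Id+{}^T\!G_u)\Bigl((1+a)\pa_tu-\dv(K_u{}^T\!K_u\nabla u)\Bigr),\label{eq:H}\\
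R(u)&:=\pa_t\bigl(K_uu-\nabla J_u\bigr).\label{eq:R}
\end{align}
If $J_u\equiv1$, the momentum equation says that $H=-\nabla P$, that is, $\PP H=0$. On the other hand, \eqref{eq:piola} gives $\dv R=\pa_t(\pa_t-\Delta)J_u$, so the condition $\QQ R=0$ will force $J_u\equiv1$. The two conditions together amount to $\PP H+\QQ R=0$, which we write as
\begin{equation}\label{eq:main}
\pa_tu-\Delta u=N(a,u),\qquad N(a,u):=\pa_tu-\Delta u-\PP H(a,u)-\QQ R(u).
\end{equation}
The point is that the linear part of $\PP H+\QQ R$ is exactly $\pa_tu-\Delta u$. Hence $N$ is a polynomial with no term of degree less than two, and \eqref{eq:main} can be solved by Picard iteration.

\section{The linear heat equation}\label{s:linear}

We measure a field $u\in U_T$ by
$$
[u]_T:=\|\pa_tu\|_{L_1(\cB)}+\|Du\|_{L_1(\cA)}+\|u\|_{L_2(\cA)}.
$$
By \eqref{eq:bernstein} and the formula $u(t)=u(0)+\int_0^t\pa_tu\,d\tau$,
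\begin{equation}\label{eq:equiv}
\|u(0)\|_\cB+[u]_T\approx\|u\|_{L_\infty(\cB)}+\|\pa_tu,\nabla^2u\|_{L_1(\cB)}.
\end{equation}
So the elements of $U_T$ with a given initial value form a complete metric space for the distance $[u-v]_T$. As $[u]_t$ involves no supremum in time, it is a continuous nondecreasing function of $t\in(0,T]$, which tends to $0$ as $t\to0$.

\begin{prop}\label{p:heat}
Let $u_0\in\cB$ and $f\in L_1(\cB)$. The only solution in $\cC([0,T);\cS')$ of $\pa_tu-\Delta u=f$, $u(0)=u_0$, is
$$
u=e^{t\Delta}u_0+Sf,\qquad Sf(t):=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau.
$$
It belongs to $U_T$ and, for some constant $C_0\ge1$,
$$
[e^{t\Delta}u_0]_T\le C_0\|u_0\|_\cB,\qquad [Sf]_T\le C_0\|f\|_{L_1(\cB)}.
$$
\end{prop}

\begin{proof}
Duhamel's formula and uniqueness in $\cS'$ are classical. The heat semigroup is contractive and strongly continuous on $\cB$. By \cite[Lemma 2.4]{BCD}, there is $\kappa>0$ such that
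$\|e^{t\Delta}\ddj z\|_{L_p}\lesssim e^{-\kappa4^jt}\|\ddj z\|_{L_p}$.
Integrating in $t$ and summing over $j$ gives
$$
\int_0^\infty\|\nabla^2e^{t\Delta}z\|_\cB\,dt\lesssim\|z\|_\cB.
$$
By Fubini's theorem, $\|u\|_{L_\infty(\cB)}+\|\nabla^2u\|_{L_1(\cB)}\lesssim\|u_0\|_\cB+\|f\|_{L_1(\cB)}$. The equation gives the same bound for $\pa_tu$, and we conclude by \eqref{eq:equiv}.
\end{proof}

\section{The nonlinear system}\label{s:nonlinear}

Let $u\in U_T$. Then $G_u$ is absolutely continuous in time with values in $\cA$, with $G_u(0)=0$ and $\pa_tG_u=Du$. By \eqref{eq:product}, $K_u-\Id$ and $J_u-1$ are also absolutely continuous with values in $\cA$. Hence $K_uu-\nabla J_u$ is absolutely continuous with values in $\cB$, it equals $u(0)$ at $t=0$, and
\begin{equation}\label{eq:R2}
R(u)=K_u\pa_tu+(\pa_tK_u)u-\nabla\Tr(K_uDu).
\end{equation}

\subsection{The polynomial estimate}

\begin{lem}\label{l:poly}
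The maps $H$, $R$ and $N$ take their values in $L_1(\cB)$. There is a constant $C_1$ such that, if $\|a\|_\cM$, $\|b\|_\cM$, $[u]_T$ and $[v]_T$ are at most $r\le1$, then
\begin{align}
\|H(a,u)-H(b,v)\|_{L_1(\cB)}&\le C_1\bigl(\|a-b\|_\cM+[u-v]_T\bigr),\label{eq:lipH}\\
\|N(a,u)-N(b,v)\|_{L_1(\cB)}&\le C_1r\bigl(\|a-b\|_\cM+[u-v]_T\bigr).\label{eq:lipN}
\end{align}
\end{lem}

\begin{proof}
Expand \eqref{eq:H} and \eqref{eq:R2}. Each component of $H$ or $R$ is a finite linear combination, depending only on $n$, of monomials of the four types
\begin{equation}\label{eq:monomials}
G^k\,\pa_tu,\qquad G^k\,(a\,\pa_tu),\qquad G^k\,\pa(G^\ell\,\pa u),\qquad G^k\,(u\,\pa u).
\end{equation}
Here $G^k$ stands for a product of $k\ge0$ entries of $G_u$, $u$ for a component of $u$, and $\pa$ for a space derivative.

Give $\cM\times U_T$ the norm $\max(\|a\|_\cM,[u]_T)$. A monomial of degree $m$ has the form $M(z,\dots,z)$, where $z=(a,u)$ and $M$ is the $m$-linear map obtained by giving each factor its own argument. This map is bounded into $L_1(\cB)$, uniformly in $T$. Indeed,
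$$
\|G_u\|_{L_\infty(\cA)}\le[u]_T,
$$
so by \eqref{eq:product} each factor $G$ acts on $L_1(\cA)$ and on $L_1(\cB)$ with norm $\lesssim[u]_T$. The factor $a$ acts on $L_1(\cB)$ by \eqref{eq:mult}, and $\pa$ maps $L_1(\cA)$ to $L_1(\cB)$. For the last type,
$$
\|u\,\pa v\|_{L_1(\cB)}\lesssim\|u\|_{L_2(\cA)}\|\pa v\|_{L_2(\cB)}\lesssim[u]_T[v]_T.
$$
Changing one argument of $M$ at a time, we see that a monomial of degree $m$ has Lipschitz constant $\lesssim r^{m-1}$ on the ball of radius $r$. This proves \eqref{eq:lipH}.

The terms of degree one add up to $\pa_tu-\Delta u$ in $H$, and to $\pa_tu-\nabla\dv u$ in $R$. Since $\QQ\nabla\dv u=\QQ\Delta u$, we have
$$
\PP(\pa_tu-\Delta u)+\QQ(\pa_tu-\nabla\dv u)=\pa_tu-\Delta u.
$$
So $N$ consists of the operators $\PP$ and $\QQ$ applied to terms of degree $m\ge2$. This proves \eqref{eq:lipN}.
\end{proof}

We now fix $r\in(0,1]$, depending only on $n$ and $p$, so that
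\begin{equation}\label{eq:r}
C_0C_1r\le\frac12
\qquad\text{and}\qquad
[u]_T\le r\ \Longrightarrow\ \sup_{t,y}|G_u(t,y)|\le\frac12,
\end{equation}
where $|\cdot|$ is the operator norm of matrices. This is possible because $\cA\hookrightarrow L_\infty$. If $[u]_T\le r$, then $X_u(t,\cdot)$ is the sum of the identity and of a $C^1$ contraction. It is therefore a $C^1$ diffeomorphism of $\R^n$, and $J_u>0$.

\subsection{Equivalence with the Lagrangian system}

\begin{lem}\label{l:equiv}
Let $u\in U_T$ satisfy $[u]_T\le r$ and $u(0)=u_0$, with $\dv u_0=0$. There exists $\nabla P\in L_1(\cB)$ such that $(u,\nabla P)$ solves \eqref{eq:lag} if and only if $u$ solves \eqref{eq:main}. In that case, $\nabla P=-H(a,u)$.
\end{lem}

\begin{proof}
We drop the index $u$, and first show that
\begin{equation}\label{eq:constraint}
\QQ R=0\quad\Longleftrightarrow\quad J\equiv1\quad\Longleftrightarrow\quad\dv(Au)=0.
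\end{equation}
By \eqref{eq:R}, $\QQ R=0$ means that $\dv(Ku-\nabla J)$ keeps its initial value $\dv u_0=0$. By \eqref{eq:piola}, this is the equation $\pa_tJ-\Delta J=0$. As $J$ is bounded and continuous and $J(0)=1$, it holds if and only if $J\equiv1$.

If $J\equiv1$, then $A=K$, and $\dv(Au)=0$ by \eqref{eq:piola}. Conversely, assume that $\dv(Au)=0$, and let $\phi\in C^1_c(\R^n)$. Since $u\in L_2(L_\infty)$, the function $\phi\circ X$ is supported in a fixed ball on bounded time intervals. For almost every $t$, the chain rule gives
$$
\frac d{dt}\int\phi\circ X\,dy=\int(D\phi\circ X)\,u\,dy=\int\nabla(\phi\circ X)\cdot Au\,dy=0.
$$
Hence $\int\phi\circ X\,dy=\int\phi\,dx=\int(\phi\circ X)J\,dy$. At a given time, $\phi\circ X$ is an arbitrary element of $C^1_c$, so $J\equiv1$. This proves \eqref{eq:constraint}.

Suppose that the conditions in \eqref{eq:constraint} hold. Then $A=K$, and multiplication by $\Id+{}^T\!G$ is an isomorphism of $L_1(\cB)$, whose inverse is multiplication by ${}^T\!K$. It turns the first equation of \eqref{eq:lag} into $H+\nabla P=0$, and such a gradient exists if and only if $\PP H=0$.

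Thus \eqref{eq:lag} amounts to the two equations $\PP H=0$ and $\QQ R=0$. As $\PP$ and $\QQ$ are complementary projectors, these are equivalent to $\PP H+\QQ R=0$, which is \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorems \ref{th:global} and \ref{th:local}}

Set $\Phi_{a,u_0}(u):=e^{t\Delta}u_0+SN(a,u)$. By Proposition \ref{p:heat}, the solutions of \eqref{eq:main} in $U_T$ with initial value $u_0$ are the fixed points of $\Phi_{a,u_0}$. If $\|a\|_\cM$, $\|b\|_\cM$, $[u]_T$ and $[v]_T$ are at most $r$, then \eqref{eq:lipN} and \eqref{eq:r} give
\begin{equation}\label{eq:key}
[\Phi_{a,u_0}(u)-\Phi_{b,v_0}(v)]_T\le[e^{t\Delta}(u_0-v_0)]_T+\tfrac12\|a-b\|_\cM+\tfrac12[u-v]_T.
\end{equation}
In particular, since $\Phi_{a,0}(0)=0$,
\begin{equation}\label{eq:ball}
[\Phi_{a,u_0}(u)]_T\le[e^{t\Delta}u_0]_T+\tfrac12[u]_T.
\end{equation}

We treat at once all data such that
\begin{equation}\label{eq:data}
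\|a\|_\cM<r,\qquad\dv u_0=0,\qquad[e^{t\Delta}u_0]_T<r/2.
\end{equation}
With $c:=r/(4C_0)$, Condition \eqref{eq:small} implies \eqref{eq:data} for $T=\infty$. For Theorem \ref{th:local}, choose $T>0$ so that $[e^{t\Delta}u_*]_T<r/4$, and let $V$ be the ball of center $u_*$ and radius $c$. Then \eqref{eq:data} holds again.

\subsubsection*{Existence}
By \eqref{eq:ball} and \eqref{eq:key}, $\Phi_{a,u_0}$ is a contraction of the complete metric space
$$
\{u\in U_T:\ u(0)=u_0,\ [u]_T\le r\},
$$
which contains $e^{t\Delta}u_0$. Let $u$ be its fixed point. By Lemma \ref{l:equiv}, $u$ and $\nabla P:=-H(a,u)$ form a solution of \eqref{eq:lag} in $E_p(T)$.

\subsubsection*{Uniqueness}
Let $(v,\nabla Q)\in E_p(T)$ be any solution with the same data. If $[v]_T>r$, then by continuity $[v]_{T'}=r$ for some $T'\in(0,T)$. Lemma \ref{l:equiv} shows that $v=\Phi_{a,u_0}(v)$ on $[0,T')$. Inequality \eqref{eq:ball} on that interval yields
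$$
r=[v]_{T'}\le2[e^{t\Delta}u_0]_{T'}<r,
$$
which is absurd. So $[v]_T\le r$. By Lemma \ref{l:equiv}, $v$ is a fixed point of the above contraction. Hence $v=u$ and $\nabla Q=-H(a,u)=\nabla P$.

\subsubsection*{Stability}
Let $(u,\nabla P)$ and $(v,\nabla Q)$ be the solutions for two pairs of data $(a,u_0)$ and $(b,v_0)$ satisfying \eqref{eq:data}. Inequality \eqref{eq:key} and Proposition \ref{p:heat} give
$$
[u-v]_T\le2C_0\|u_0-v_0\|_\cB+\|a-b\|_\cM.
$$
Using \eqref{eq:equiv} for the velocities and \eqref{eq:lipH} for the pressures, we get
$$
\|(u-v,\nabla P-\nabla Q)\|_{E_p(T)}\lesssim\|u_0-v_0\|_\cB+\|a-b\|_\cM,
$$
which is \eqref{eq:lip}. For $(b,v_0)=(a,0)$ the solution is zero, and we obtain $\|(u,\nabla P)\|_{E_p(T)}\lesssim\|u_0\|_\cB$. Both theorems are proved. \qed

\begin{rem}
The solution is in fact a real analytic function of the data on the set \eqref{eq:data}. Indeed, $w:=u-e^{t\Delta}u_0$ lies in the Banach space $\{w\in U_T:w(0)=0\}$ and solves $w=SN(a,e^{t\Delta}u_0+w)$. The right-hand side is a continuous polynomial in $(a,u_0,w)$. At the solution we have $[u]_T<r$, so its differential in $w$ has norm at most $1/2$ by \eqref{eq:key}. The analytic implicit function theorem therefore applies, and $\nabla P=-H(a,u)$ is analytic too.
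\end{rem}

\appendix
\section{Two classical facts}

\subsubsection*{The identities \eqref{eq:piola}}
The first one is Jacobi's formula for the derivative of a determinant. For the second, recall Piola's identity: if $X:\R^n\to\R^n$ is smooth, then the columns of $\adj(DX)$ are divergence free \cite[\S8.1.4]{Evans}. Hence, for any smooth vector field $w$,
$$
\dv\bigl(\adj(DX)\,w\bigr)=\Tr\bigl(\adj(DX)\,Dw\bigr).
$$
Both sides pass to the limit as distributions when $X$ and $w$ converge locally in $C^1$. By mollification, the formula holds for all $X$ and $w$ of class $C^1$. If $u\in U_T$, then $u\in L_2(\cA)$ and $Du\in L_1(\cA)$. So $X_u(t)$ is $C^1$ for all $t$, $u(t)$ is $C^1$ for almost all $t$, and the formula applies to them.

\subsubsection*{The product laws \eqref{eq:product}}
The algebra property is in \cite[Chap.~2]{BCD}. For $f\in\cA$ and $g\in\cB$, use Bony's decomposition $fg=\dot T_fg+\dot T_gf+\dot R(f,g)$ and \cite[Theorems 2.47 and 2.52]{BCD}. The paraproduct maps $L_\infty\times\cB$ and $\dot B^{-1}_{\infty,1}\times\cA$ to $\cB$. This handles the first two terms, since $\cA\hookrightarrow L_\infty$ and $\cB\hookrightarrow\dot B^{-1}_{\infty,1}$. The remainder maps $\dot B^{s_1}_{p_1,1}\times\dot B^{s_2}_{p_2,1}$ to $\dot B^{s_1+s_2}_{q,1}$ if $1/q=1/p_1+1/p_2\le1$ and $0<s_1+s_2\le n/q$. For $2\le p<2n$, it thus maps $\cA\times\cB$ to $\dot B^{2n/p-1}_{p/2,1}\hookrightarrow\cB$. For $p<2$, we have $n/p-1>0$, and we use $\cA\hookrightarrow\dot B^0_{\infty,1}$ instead. Associativity of the product follows by density of smooth functions. This is the only place where the assumption $p<2n$ is needed.

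\end{document}
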